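\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ca}{\operatorname{Ca}}
\newcommand{\AM}{\operatorname{AM}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Mab}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\DD}{\mathcal D}
\title{Calabi-energy sublevels by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Li and Wang that
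the strict sublevels of the Calabi energy in a K\"ahler class are path
connected. The same argument recovers the equality, due to Hisamoto and
to Li and Wang, between the smooth infimum of the square root of the
Calabi energy and the infimum of the Mabuchi slope on the finite-energy
space. Earlier proofs solve a nonlocal fourth-order equation by
Leray--Schauder degree. Here each theorem is obtained by minimizing one
functional on a set of Sobolev potentials.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

The search for canonical K\"ahler metrics has long been guided by a
proposal of Calabi~\cite{Calabi}, which is to minimize the $L^2$ norm of
the scalar curvature within a K\"ahler class. A minimizer need not exist,
but two questions make sense without one. The first is whether metrics of
low energy can be deformed into each other through metrics of low energy.
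The second is to compute the infimum, which Donaldson~\cite{Donaldson}
bounded from below by means of test configurations. Both questions were
recently answered with the help of degree theory. Our purpose is to
answer them by the direct method of the calculus of variations.

Throughout, $(X,\omega_*)$ is a compact connected K\"ahler manifold of
complex dimension $n\ge1$, and functions are real-valued. Put
\[
 V=\int_X\omega_*^n,\qquad \omega_u=\omega_*+\ddc u,\qquad
 d\mu_u=V^{-1}\omega_u^n,\qquad \HH=\{u\in C^\infty(X):\omega_u>0\}.
\]
We write $\Delta_u$ for the complex Laplacian of $\omega_u$, $S_u$ for its
scalar curvature, and $f_u=S_u-\underline S$ for the deviation of $S_u$
from its mean. The Calabi energy and the Aubin--Mabuchi energy are
\[
 \Ca(u)=\int_Xf_u^2\,d\mu_u,\qquad
 \AM(u)=\frac1{(n+1)V}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega_*^{n-j}.
\]

\subsection{Sublevels and energy infima}

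The answer to the first question is the main theorem of Li and
Wang~\cite[Theorem 1.1]{LW}.

\begin{theorem}[Path connectedness]\label{thm:connected}
For $0<\alpha<1$ and $c\in\mathbb R$, let $\mathcal U_c^\alpha$ be the set
of $u\in C^{4,\alpha}(X)$ with $\omega_u>0$, $\AM(u)=0$ and $\Ca(u)<c$.
Every pair $a,b\in\mathcal U_c^\alpha$ is joined in $\mathcal U_c^\alpha$
by a $C^{4,\alpha}$-continuous path. When $a$ and $b$ are smooth, the path
can be chosen to consist of smooth potentials and to be
$C^\infty$-continuous.
\end{theorem}

For the second question, let $(\EE^q,d_q)$ be the completion of $\HH$ for
the $L^q$ Mabuchi distance, as described by Darvas~\cite{Darvas}. Let
$\Mab$ be the K-energy, extended to these spaces by Berman, Darvas, and
Lu~\cite{BDL}. Its slope at $w\in\EE^2$ is
\[
 |\partial\Mab|(w)=\sup_{v\in\EE^2,\ v\ne w}
 \frac{(\Mab(w)-\Mab(v))_+}{d_2(w,v)}
\]
if $\Mab(w)<\infty$, and is $+\infty$ otherwise. The next result was
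obtained independently by Hisamoto~\cite[Theorem 8.1]{Hisamoto} and by Li
and Wang~\cite[Theorem 1.2]{LW}.

\begin{theorem}[Equality of the infima]\label{thm:infima}
In every K\"ahler class of a compact connected K\"ahler manifold,
\[
 \inf_{u\in\HH}\sqrt{\Ca(u)}=\inf_{w\in\EE^2}|\partial\Mab|(w).
\]
\end{theorem}

Li and Wang construct classical solutions of the resolvent equation of
Streets~\cite{Streets}, which equates $f_u$ with a multiple of a geodesic
velocity. They deduce Theorem~\ref{thm:connected} from uniqueness,
continuous dependence, and contraction of the resolvent in the CAT$(0)$
space $\EE^2$. To our knowledge, this is the only earlier proof in all
dimensions. For Theorem~\ref{thm:infima}, Hisamoto couples the scalar
curvature equation to an $\varepsilon$-geodesic.
Zhang~\cite[Section 5]{Zhang} has streamlined this approach by smoothing a
function dual to the geodesic velocity, and has extended the identity to
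other exponents. All three arguments compute a Leray--Schauder degree.
Each also needs a $C^0$ estimate under a one-sided scalar curvature bound
before the estimates of Chen and Cheng~\cite{CC} can be applied.

The proof below uses no degree, continuity path, one-sided estimate, or
CAT$(0)$ geometry. It does use two standard tools in more general
published forms. These are the Chen--Cheng estimate with scalar curvature
in $L^p$, due to Lu and Seyyedali~\cite{LS}, and the minimizing property
of geodesics for invariant norms, due to Lempert~\cite{Lempert}. No result
of \cite{Hisamoto,LW,Zhang} is assumed. We do not construct the resolvent,
and we do not revisit the further arguments by which Li and Wang apply the
two theorems to K-stability and the Calabi flow.

\subsection{Outline of the proofs}

The model for Theorem~\ref{thm:connected} is a smooth convex function $M$
on Euclidean space. Suppose that $|\nabla M(0)|^2<r<c$, and minimize
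\[
 M(x)+\sqrt r\,|x|+\Theta\bigl(|\nabla M(x)|^2\bigr)
\]
over one component of $\{|\nabla M|^2<c\}$. Here $\Theta$ vanishes on
$[0,r]$ and increases to infinity at $c$. If $|\nabla M|^2>r$ at the
minimizer, then the direction $-\nabla M$ decreases the sum of the first
two terms. By convexity, it does not increase the third term to first
order. So this case does not occur, and the minimizer is a critical point
of $M+\sqrt r\,|x|$. The only such point is the origin. Hence every
component contains the origin.

In a K\"ahler class, $M$ becomes $\Mab$ and $|\nabla M|^2$ becomes $\Ca$.
To gain compactness, we add $\delta\int|f_u|^pd\mu_u$ to $\Ca$, with $p$
large and $\delta$ small. We then measure distance in the norm dual to the
perturbed energy, so that the first-variation argument remains exact.
Scalar curvature is affine in the fourth derivatives of the potential.
This keeps the weak limit of a minimizing sequence in the same component.
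For Theorem~\ref{thm:infima}, we minimize a functional of the same form
over a large $d_1$-ball.

Several ideas come from earlier work. Perturbing a functional by a higher
power is familiar from Sacks and Uhlenbeck~\cite{SU}. The first variation
in Proposition~\ref{prop:key} is Calabi's computation, which appears for
general functions of the scalar curvature in Maschler~\cite{Maschler}.
Zhang~\cite[Section 5]{Zhang} already penalizes $\Mab$ by a multiple of the
distance slightly larger than the least slope. Step 1 of
Lemma~\ref{lem:descent} is a variant of the comparison in
Zhang~\cite[Lemma 5.7]{Zhang}, and Lemma~\ref{lem:lsc} parallels
Zhang~\cite[Lemma 4.1]{Zhang}. What we believe to be new is the use of the
perturbed Calabi energy as a penalty, and the minimization over a single
component of its sublevel.

Section~\ref{sec:variational} sets up the variational problem and bounds
the energy of its local minimizers. Theorems~\ref{thm:connected}
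and~\ref{thm:infima} are proved in Sections~\ref{sec:connected}
and~\ref{sec:infima}, respectively.

\medskip
\noindent\textbf{Use of AI.} This paper was written by an AI system.

\section{A penalized variational problem}\label{sec:variational}

\subsection{Geodesics and the a priori estimate}

Put $F_u=\log(\omega_u^n/\omega_*^n)$ and $H(u)=\int_XF_u\,d\mu_u\ge0$.
The K-energy is given by the Chen--Tian formula
\begin{equation}\label{eq:chen-tian}
 \Mab(u)=H(u)+\underline S\AM(u)-\frac1V\sum_{j=0}^{n-1}
 \int_Xu\,\Ric(\omega_*)\wedge\omega_u^j\wedge\omega_*^{n-1-j}.
\end{equation}
It satisfies $\Mab(0)=0$ and $d\Mab_u(\xi)=-\int_Xf_u\xi\,d\mu_u$.

A path $w_t$ is a subgeodesic if $(x,s)\mapsto w_{\RE s}(x)$ is
plurisubharmonic (psh) with respect to the pullback of $\omega_*$. For
bounded $\omega_*$-psh functions $u,v$, the weak geodesic
$\Gamma_{u,v}(t)$, $0\le t\le1$, is the largest subgeodesic with boundary
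values at most $u$ and $v$. It attains these values, is convex in $t$, and
increases with its endpoints. Its restriction to a subinterval is again a
weak geodesic.

Now let $u,v\in\HH$. By Chen~\cite{Chen}, $\Gamma=\Gamma_{u,v}$ is $C^1$
on $X\times[0,1]$. By a theorem of Berndtsson, recalled in
Darvas~\cite[Section 2.2]{Darvas}, the distribution of $\dot\Gamma(t)$
under $\mu_{\Gamma(t)}$ is independent of $t$. Its mean is
$\AM(v)-\AM(u)$. For $q=1,2$, Darvas~\cite[Theorems 1 and 3]{Darvas} gives
\begin{gather}
 d_q(u,v)^q=\int_X|\dot\Gamma(0)|^q\,d\mu_u,\label{eq:speed}\\
 C^{-1}d_q(u,v)^q\le\int_X|u-v|^q(d\mu_u+d\mu_v)\le Cd_q(u,v)^q,
 \label{eq:comparison}
\end{gather}
and \eqref{eq:comparison} remains valid on $\EE^q$. Berman and
Berndtsson~\cite[Theorem 1.1 and Lemma 3.5]{BB} give
\begin{equation}\label{eq:support}
 \Mab(v)\ge\Mab(u)-\int_Xf_u\,\dot\Gamma(0)\,d\mu_u.
\end{equation}
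We also need the following two results.

\begin{theorem}[Lempert {\cite[Theorem 1.1]{Lempert}}]\label{thm:lempert}
Let $L(u,\xi)\in\mathbb R$ be defined for bounded $\omega_*$-psh functions
$u$ and bounded Borel functions $\xi$. Assume that $L$ depends only on the
distribution of $\xi$ under $\mu_u$, is convex in $\xi$, and is continuous
in $\xi$ under uniformly bounded $\mu_u$-almost everywhere convergence.
Then a weak geodesic with endpoints in $\HH$ minimizes
$\int L(w_t,\dot w_t)\,dt$ among all paths of bounded $\omega_*$-psh
functions that have the same endpoints and parameter interval and are
piecewise $C^1$ in the supremum norm.
\end{theorem}

\begin{theorem}[Lu and Seyyedali {\cite[Theorem 1.3]{LS}}]\label{thm:estimate}
There is an exponent $p=p(n)>2n$ with the following property. If $u\in\HH$
satisfies
\[
 \int_X\sqrt{1+F_u^2}\,d\mu_u+\int_X|S_u|^p\,d\mu_u\le K,
\]
then $\|u-\sup_Xu\|_{W^{4,p}}+\|F_u\|_\infty\le C(X,\omega_*,K)$.
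\end{theorem}

The case $n=1$ of this estimate follows from the case $n=2$ on
$X\times\mathbb P^1$. We fix this exponent $p$ from now on.

\subsection{The perturbed energy and its dual distance}

We work on the open set
\[
 \WW=\{u\in W^{4,p}(X):\omega_u>0\}.
\]
Since $p>2n$, the space $W^{4,p}$ embeds compactly in $C^3$. With respect
to a fixed connection,
\begin{equation}\label{eq:quasilinear}
 f_u=P_u\cdot\nabla^4u+Q_u,
\end{equation}
where the tensor $P_u$ and the function $Q_u$ are smooth expressions in
the derivatives of $u$ of order at most three. Hence $u\mapsto f_u$ is a
smooth map from $\WW$ to $L^p$. Formula \eqref{eq:chen-tian} defines
$\Mab$ on $\WW$ and shows that it is continuous in the $C^2$ topology. As
$\HH$ is dense in $\WW$, the formula for $d\Mab$ and
Theorem~\ref{thm:estimate} both extend to $\WW$.

Fix parameters $\delta,r>0$, and set
\[
 \chi(s)=s^2+\delta|s|^p,\qquad
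 \Ca_\delta(u)=\int_X\chi(f_u)\,d\mu_u.
\]
Then $\Ca_\delta$ is a $C^1$ function on $\WW$ and $\Ca\le\Ca_\delta$.
For a bounded $\omega_*$-psh function $u$, define the dual norm
\[
 L(u,\xi)=\sup_{g\in B_u}\int_Xg\xi\,d\mu_u,\qquad
 B_u=\Bigl\{g\in L^p(\mu_u):\int_X\chi(g)\,d\mu_u\le r\Bigr\}.
\]
If $\kappa>0$ solves $\chi(\kappa)=r$, then
\begin{equation}\label{eq:norm-bounds}
 \kappa\|\xi\|_{L^1(\mu_u)}\le L(u,\xi)\le\sqrt r\,\|\xi\|_{L^2(\mu_u)}.
\end{equation}
The corresponding distance from $0$ to $u$ is
\[
 A(u)=L(0,\ell_u),\qquad \text{where}\quad
 \ell_u=\lim_{t\downarrow0}\frac{\Gamma_{0,u}(t)}t.
\]
The velocity $\ell_u$ increases with $u$, and $\ell_{u+k}=\ell_u+k$ for
constants $k$. Consequently
\begin{equation}\label{eq:sup-lipschitz}
 \|\ell_u-\ell_v\|_\infty\le\|u-v\|_\infty,\qquad
 |A(u)-A(v)|\le\sqrt r\,\|u-v\|_\infty.
\end{equation}
Approximating $u\in\WW$ by smooth potentials, we obtain from
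\eqref{eq:speed}, \eqref{eq:support} and \eqref{eq:norm-bounds} that
\begin{equation}\label{eq:lower-bounds}
 A(u)\ge\kappa\,d_1(0,u),\qquad \Mab(u)\ge-\int_Xf_0\ell_u\,d\mu_0.
\end{equation}

The next lemma is the infinitesimal triangle inequality for $A$.

\begin{lemma}\label{lem:triangle}
If $u\in\WW$ and $\xi\in W^{4,p}$, then
$A(u+t\xi)\le A(u)+tL(u,\xi)+o(t)$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
By Jensen's inequality, replacing $g\in B_u$ by its conditional
expectation given $\xi$ keeps it in $B_u$, and this does not change
$\int g\xi\,d\mu_u$. Thus $L(u,\xi)$ depends only on the distribution of
$\xi$. The other hypotheses of Theorem~\ref{thm:lempert} hold because
$L(u,\cdot)$ is a seminorm satisfying \eqref{eq:norm-bounds}.

For smooth $u$ and $\xi$, compare the geodesic from $0$ to $u+t\xi$ with
the geodesic from $0$ to $u$ followed by an affine segment. Both geodesics
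have constant $L$-speed, so Theorem~\ref{thm:lempert} gives
\[
 A(u+t\xi)\le A(u)+\int_0^tL(u+s\xi,\xi)\,ds.
\]
If $|\log(d\mu_u/d\mu_v)|\le\eta$, then
$g\mapsto e^{-2\eta}g\,d\mu_u/d\mu_v$ maps $B_u$ into $B_v$, so
$L(u,\xi)\le e^{2\eta}L(v,\xi)$. Hence $L$ is continuous on
$\WW\times C^0$. The displayed inequality therefore extends to $u\in\WW$
and $\xi\in W^{4,p}$, and the lemma follows.
\end{proof}

\subsection{Compactness}

Minimizing sequences will converge only weakly in $W^{4,p}$. The second
inequality below shows that they can still be joined to their limits
without a significant increase of energy.

\begin{proposition}\label{prop:compactness}
Let $u_j\in\WW$, and suppose that $d_1(0,u_j)$, $\Mab(u_j)$ and
$\Ca_\delta(u_j)$ are bounded above. Then a subsequence converges in $C^3$
to some $u\in\WW$. Along this subsequence,
$\Ca_\delta(u)\le\liminf_j\Ca_\delta(u_j)$ and
\begin{equation}\label{eq:segment}
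 \Ca_\delta\bigl((1-t)u+tu_j\bigr)
 \le(1-t)\Ca_\delta(u)+t\Ca_\delta(u_j)+o(1)
\end{equation}
as $j\to\infty$, uniformly for $0\le t\le1$.
\end{proposition}

\begin{proof}
We first bound the entropy and then use the convexity of $\chi$.

\paragraph{Step 1.}
Let $v\in\WW$ and $m=\sup_Xv$. Since $\Delta_0v\ge-n$, Green's formula
gives $|m|\le C+\int|v|\,d\mu_0$. Integration by parts shows that
$\int(m-v)\,\omega_v^k\wedge\omega_*^{n-k}$ increases with $k$. Hence each
integral $V^{-1}\int|v|\,\omega_v^k\wedge\omega_*^{n-k}$ is at most
$2|m|+\int|v|\,d\mu_v$. By \eqref{eq:chen-tian} and
\eqref{eq:comparison},
\begin{equation}\label{eq:entropy}
 |\sup\nolimits_Xv|+|\Mab(v)-H(v)|\le C\bigl(1+d_1(0,v)\bigr).
\end{equation}
Also $\int\sqrt{1+F_v^2}\,d\mu_v\le1+H(v)+2/e$, because $-se^s\le1/e$.
Theorem~\ref{thm:estimate} now bounds $u_j$ in $W^{4,p}$ and $F_{u_j}$ in
$L^\infty$. A subsequence converges weakly in $W^{4,p}$, and strongly in
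$C^3$, to a function $u$. The bound on $F_{u_j}$ gives $\omega_u>0$.

\paragraph{Step 2.}
Put $u_{j,t}=(1-t)u+tu_j$. By \eqref{eq:quasilinear},
\[
 f_{u_{j,t}}=f_u+tP_u\cdot\nabla^4(u_j-u)+o(1)\quad\text{in }L^p,
\]
uniformly in $t$. Taking $t=1$, we see that $f_{u_j}\to f_u$ weakly in
$L^p$ and that $f_{u_{j,t}}=(1-t)f_u+tf_{u_j}+o(1)$ in $L^p$. Moreover,
$d\mu_{u_{j,t}}/d\mu_u\to1$ uniformly. Both assertions follow, since
$g\mapsto\int\chi(g)\,d\mu_u$ is convex and is Lipschitz on bounded
subsets of $L^p$.
\end{proof}

\subsection{The energy of a local minimizer}

The following proposition is the common core of the two theorems.

\begin{proposition}\label{prop:key}
Let $u\in\WW$ be a local minimizer of $\Mab+A+\Theta(\Ca_\delta)$, where
the real function $\Theta$ has a positive derivative at $\Ca_\delta(u)$.
Then $\Ca_\delta(u)\le r$.
\end{proposition}

\begin{proof}
Write $f=f_u$, $\Delta=\Delta_u$, $\Ric=\Ric(\omega_u)$ and
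$\lambda=\Theta'(\Ca_\delta(u))>0$. All integrals are taken against
$d\mu_u$, and a prime on an exponent denotes its conjugate. We will vary
$u$ in the direction $\psi=\chi'(f)$, which at first is only known to lie
in $L^{p'}$.

\paragraph{Step 1.}
In a direction $\xi\in W^{4,p}$, the variations of $S_u$ and $d\mu_u$ are
$-\Delta^2\xi-\langle\Ric,\ddc\xi\rangle$ and $\Delta\xi\,d\mu_u$. Thus
\begin{equation}\label{eq:variation}
 d\Ca_\delta(\xi)=-\int\psi\bigl(\Delta^2\xi+\langle\Ric,\ddc\xi\rangle\bigr)
 +\int\chi(f)\Delta\xi.
\end{equation}
Minimality and Lemma~\ref{lem:triangle} give
\begin{equation}\label{eq:euler}
 \int f\xi-\lambda\,d\Ca_\delta(\xi)\le L(u,\xi).
\end{equation}
Since $f\in L^p$ and $B_u$ is bounded in $L^p$, applying this to $\pm\xi$
shows that $|d\Ca_\delta(\xi)|\le C\|\xi\|_{L^{p'}}$. Put
$w=|\psi|(|\Ric|+|f|)$. The second factor lies in $L^p$, so $w\in L^1$.
As $0\le\chi(f)\le f\psi$, we obtain
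\begin{equation}\label{eq:weak}
 \Bigl|\int\psi\,\Delta^2\xi\Bigr|\le C\int w\,|\ddc\xi|+C\|\xi\|_{L^{p'}}.
\end{equation}

\paragraph{Step 2.}
We show that $\psi\in W^{2,p}$. Let $G$ be the inverse of $\Delta$ on
functions of mean zero. The coefficients of $\Delta$ lie in
$W^{2,p}\subset C^{1,\beta}$ for some $\beta>0$. So the Schauder and $L^s$
estimates of Gilbarg and Trudinger~\cite[Chapters 6 and 9]{GT} apply to
$G$, and differentiating the equation twice shows that $G$ maps $W^{2,p}$
into $W^{4,p}$. We may therefore take $\xi=G^2h$ in \eqref{eq:weak}, for
any bounded $h$ of mean zero. Since $W^{2,2n}\subset C^{1/2}$, this gives
\[
 \Bigl|\int\psi h\Bigr|\le C\|G^2h\|_{C^2}\le C\|Gh\|_{C^{1/2}}
 \le C\|h\|_{L^{2n}}.
\]
Hence $\psi\in L^{2n/(2n-1)}$. Because $p>2n$, it follows that $w\in L^s$
for some $s>1$.

Whenever $w\in L^s$ with $1<s\le p$, the same substitution gives
\[
 \Bigl|\int\psi h\Bigr|\le C\|G^2h\|_{W^{2,s'}}\le C\|Gh\|_{L^{s'}}.
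\]
By duality, there is $k\in L^s$ of mean zero such that
$\int\psi h=\int k\,Gh=\int h\,Gk$ for all such $h$. Then $\psi-Gk$ is
constant, so $\psi\in W^{2,s}$. If $s\le n$, Sobolev embedding gives
$\psi\in L^q$ with $1/q=1/s-1/(2n)$. We can then lower $1/s$ by the fixed
positive amount $1/(2n)-1/p$. After finitely many steps we have $s>n$. Now
$\psi$ is bounded, so $w\in L^p$ and $\psi\in W^{2,p}\subset C^1$.
Since $\chi''\ge2$, the function $f=(\chi')^{-1}(\psi)$ is also $C^1$.

\paragraph{Step 3.}
Let $\DD\xi=\bar\partial\nabla^{1,0}\xi$. For smooth data, the real part
of $\DD^*\DD\xi$ is
$\Delta^2\xi+\langle\Ric,\ddc\xi\rangle+\RE\langle\partial f,\partial\xi\rangle$.
See Sz\'ekelyhidi~\cite[Section 4.1]{Szekelyhidi}. Multiplying by $\psi$
and moving the derivative off $f$, we get
\[
 \RE\int\langle\DD\psi,\DD\xi\rangle
 =\int\psi\bigl(\Delta^2\xi+\langle\Ric,\ddc\xi\rangle\bigr)
 -\int f\bigl(\psi\Delta\xi+\RE\langle\partial\psi,\partial\xi\rangle\bigr).
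\]
Regarded as functions of independent variables
$(u,\psi,\xi)\in\WW\times W^{2,p}\times W^{4,p}$, both sides are
continuous. So the identity holds in our situation. Since $f\in C^1$ and
$\psi\,\partial f=\partial\chi(f)$, its last term is
\[
 -\int f\bigl(\psi\Delta\xi+\RE\langle\partial\psi,\partial\xi\rangle\bigr)
 =\RE\int\psi\langle\partial f,\partial\xi\rangle=-\int\chi(f)\Delta\xi.
\]
Comparing with \eqref{eq:variation}, we find that
$d\Ca_\delta(\xi)=-\RE\int\langle\DD\psi,\DD\xi\rangle$. Inequality
\eqref{eq:euler} now extends by density to $\xi\in W^{2,p}$, and the
choice $\xi=\psi$ gives
\[
 \int f\psi+\lambda\int|\DD\psi|^2\le L(u,\psi).
\]
On the other hand, $\chi(g)\ge\chi(f)+\psi(g-f)$ by convexity. Integrating
and taking the supremum over $g\in B_u$, we obtain
\[
 L(u,\psi)\le\int f\psi+r-\Ca_\delta(u).
\]
The last two inequalities give $\Ca_\delta(u)\le r$.
\end{proof}

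\section{Connectedness of Calabi-energy sublevels}\label{sec:connected}

Set $N=\Mab+A$, so that $N(0)=0$. Along the geodesic from $u$ to $0$, the
function $N$ decreases toward this value when $N(u)>0$. The geodesic need
not stay in $\WW$, so we replace it by a short affine segment.

\begin{lemma}\label{lem:descent}
If $u\in\WW$ and $N(u)>0$, then there is $\xi\in C^\infty(X)$ with
\[
 \limsup_{t\downarrow0}\frac{N(u+t\xi)-N(u)}t<0.
\]
\end{lemma}

\begin{proof}
For $v\in\WW$ and $0<t\le1$, put $q_v(t)=(\Gamma_{v,0}(t)-v)/t$.

\paragraph{Step 1.}
We show that $q_u(t)$ converges uniformly as $t\downarrow0$. Comparison
and convexity give $v-t\|v\|_\infty\le\Gamma_{v,0}(t)\le(1-t)v$, so
$|q_v|\le\|v\|_\infty$. Suppose that $\omega_v\ge(1-\eta)\omega_u$ with
$0<\eta<1$. Then
\[
 v+(1-\eta)\bigl(\Gamma_{u,0}(t)-u\bigr)-t\|v-(1-\eta)u\|_\infty
\]
is a subgeodesic. It equals $v$ at $t=0$ and is nonpositive at $t=1$, so
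it lies below $\Gamma_{v,0}$. Hence
\[
 q_v\ge q_u-\|u-v\|_\infty-2\eta\|u\|_\infty.
\]
Take $u_j\in\HH$ converging to $u$ in $W^{4,p}$. Applying this inequality
in both directions, we see that $q_{u_j}\to q_u$ uniformly on
$X\times(0,1]$. As $t\downarrow0$, each $q_{u_j}(t)$ converges uniformly
to the continuous function $\dot\Gamma_{u_j,0}(0)$. Therefore these
velocities converge uniformly to a continuous function $\zeta$, and
\[
 \|\Gamma_{u,0}(t)-u-t\zeta\|_\infty=o(t).
\]
Passing to the limit in \eqref{eq:support} for the pair $(u_j,0)$, we also
get $-\int f_u\zeta\,d\mu_u\le-\Mab(u)$.

\paragraph{Step 2.}
Choose a smooth $\xi$ with $\|\xi-\zeta\|_\infty\le\varepsilon$. Then
\[
 \Mab(u+t\xi)=\Mab(u)-t\int_Xf_u\xi\,d\mu_u+o(t)
 \le(1-t)\Mab(u)+t\varepsilon\|f_u\|_{L^1(\mu_u)}+o(t).
\]
The geodesic from $0$ to $\Gamma_{u,0}(t)$ is a reparametrized part of
$\Gamma_{0,u}$. Thus $A(\Gamma_{u,0}(t))=(1-t)A(u)$, and
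\eqref{eq:sup-lipschitz} gives
\[
 A(u+t\xi)\le(1-t)A(u)+t\varepsilon\sqrt r+o(t).
\]
Add the two inequalities and take $\varepsilon$ small compared with
$N(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
The potentials $a$ and $b$ belong to $\WW$. Choose $\delta>0$ so small
that both lie in the open set
\[
 \Omega=\{u\in\WW:\Ca_\delta(u)<c\}.
\]
The first two steps prove that $\Omega$ is connected.

\paragraph{Step 1.}
The set $\Omega$ contains a smooth potential. Taking its K\"ahler form as
the reference form only translates $\Omega$, so we may assume that
$0\in\Omega$. Choose $r$ with $\Ca_\delta(0)<r<c$. Then
$f_0/\theta\in B_0$ for some $\theta\in(0,1)$. By \eqref{eq:lower-bounds},
we have $\Mab\ge-\theta A$, and hence
\begin{equation}\label{eq:coercive}
 N(u)\ge(1-\theta)A(u)\ge(1-\theta)\kappa\,d_1(0,u)\qquad(u\in\WW).
\end{equation}
Let $U$ be any component of $\Omega$, and let $u_j\in U$ be a minimizing
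sequence for
\[
 \Phi=N+\Theta(\Ca_\delta)\quad\text{on }U,\qquad
 \Theta(s)=\frac{(s-r)_+^2}{c-s}\quad(0\le s<c).
\]
Both terms of $\Phi$ are nonnegative. So $d_1(0,u_j)$ and $\Mab(u_j)$ are
bounded above, and $\Ca_\delta(u_j)\le c'$ for some $c'<c$. Let $u$ be a
subsequential limit given by Proposition~\ref{prop:compactness}. Then
$\Ca_\delta(u)\le c'$. By \eqref{eq:segment}, the segment from $u$ to
$u_j$ lies in $\Omega$ for large $j$, so $u\in U$. Since $N$ is continuous
in the $C^2$ topology and $\Theta$ is continuous and nondecreasing, $u$
minimizes $\Phi$ on $U$.

\paragraph{Step 2.}
The component $U$ is open, so $u$ is a local minimizer of $\Phi$. Since
$\Theta'>0$ on $(r,c)$, Proposition~\ref{prop:key} rules out
$\Ca_\delta(u)>r$. Thus $\Theta'(\Ca_\delta(u))=0$, and the term
$\Theta(\Ca_\delta)$ has zero derivative at $u$. If $N(u)$ were positive,
Lemma~\ref{lem:descent} would give a direction in which $\Phi$ decreases.
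Hence $N(u)\le0$, and \eqref{eq:coercive} forces $u=0$. Every component of
$\Omega$ therefore contains $0$, so $\Omega$ is connected.

\paragraph{Step 3.}
Return to the original reference form. Since $\Omega$ is a connected open
subset of a Banach space, it contains a polygonal path $\gamma$ from $a$
to $b$. By density and openness, we may take all vertices other than $a$
and $b$ to be smooth. Then $\gamma$ is continuous in $C^{4,\alpha}$, and
it is continuous in $C^\infty$ if $a$ and $b$ are smooth. The path
$\gamma-\AM(\gamma)$ has the same endpoints and the same continuity
properties. It lies in $\mathcal U_c^\alpha$, because
$\Ca\le\Ca_\delta<c$ along it.
\end{proof}

\section{Calabi-energy infima}\label{sec:infima}

We use the following facts about finite-energy potentials.
\begin{itemize}
\item Every $\omega_*$-psh function $u$ is the limit of a decreasing
sequence $v_k\in\HH$, by B{\l}ocki and Ko{\l}odziej~\cite{BK}. If
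$u\in\EE^q$, then $d_q(v_k,u)\to0$. Conversely, $u\in\EE^q$ if
$d_q(0,v_k)$ is bounded. See Darvas~\cite[Section 4]{Darvas} and Berman,
Darvas, and Lu~\cite[Proposition 2.7]{BDL}.
\item The extension of $\Mab$ to $\EE^1$ by \eqref{eq:chen-tian} takes
values in $(-\infty,\infty]$ and is $d_1$-lower semicontinuous. A
$d_1$-bounded sequence on which $\Mab$ is bounded above has a
$d_1$-convergent subsequence. See Berman, Darvas, and
Lu~\cite[Theorem 4.7 and Corollary 4.8]{BDL}.
\item For $u\in\HH$ we have $|\partial\Mab|(u)=\sqrt{\Ca(u)}$, by
Xia~\cite[Proposition 3.6]{Xia}.
\end{itemize}

In this section $r$ is fixed and $\delta$ varies, so we write $A_\delta$
for $A$. The next lemma compares $A_\delta$ with $\sqrt r\,d_2(0,\cdot)$
as $\delta\downarrow0$.

\begin{lemma}\label{lem:lsc}
Let $\delta_j\downarrow0$, and let $u_j\in\WW$ converge in $d_1$ to
$u\in\EE^1$. If $\Lambda=\liminf_jA_{\delta_j}(u_j)$ is finite, then
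$u\in\EE^2$ and $\sqrt r\,d_2(0,u)\le\Lambda$.
\end{lemma}

\begin{proof}
The identity $\int\ell_v\,d\mu_0=\AM(v)$ extends from $\HH$ to all
continuous $\omega_*$-psh functions by \eqref{eq:sup-lipschitz} and
uniform approximation. For $v,v'\in\WW$, put $w=\max(v,v')$. Then
$\ell_w\ge\max(\ell_v,\ell_{v'})$. By concavity of $\AM$ and
\eqref{eq:comparison},
\[
 \|\ell_v-\ell_{v'}\|_{L^1(\mu_0)}\le2\AM(w)-\AM(v)-\AM(v')
 \le\int_X|v-v'|(d\mu_v+d\mu_{v'})\le Cd_1(v,v').
\]
A sharp form of this estimate is due to Darvas and
Lu~\cite[Theorem 3.1]{DL}.

Choose $v_k\in\HH$ decreasing to $u$. By the estimate, $\ell_{u_j}$ and
$\ell_{v_k}$ converge in $L^1(\mu_0)$ to the same function $\ell$. If $g$
is bounded and $\int g^2d\mu_0<r$, then
$\int(g^2+\delta_j|g|^p)\,d\mu_0\le r$ for large $j$. Hence
$\int g\ell\,d\mu_0\le\Lambda$ for every such $g$, which means that
$\sqrt r\,\|\ell\|_{L^2(\mu_0)}\le\Lambda$. Finally,
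$\ell\le\ell_{v_k}\le\ell_{v_1}$. By \eqref{eq:speed} and dominated
convergence,
\[
 d_2(0,v_k)=\|\ell_{v_k}\|_{L^2(\mu_0)}\longrightarrow\|\ell\|_{L^2(\mu_0)}.
\]
Thus $u\in\EE^2$ and $d_2(0,u)=\|\ell\|_{L^2(\mu_0)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infima}]
The slope formula at smooth potentials shows that the left side is at
least the right side. For the converse, let $w\in\EE^2$ have finite slope
$\sigma$, and fix $r>\sigma^2$. It suffices to prove that
$\inf_{\HH}\Ca\le r$. By the definition of the slope and the triangle
inequality, there is a constant $K\ge0$ such that
\begin{equation}\label{eq:slope-bound}
 \Mab(v)\ge-K-\sigma d_2(0,v)\qquad(v\in\EE^2).
\end{equation}
Choose $R>0$ with $(\sqrt r-\sigma)R>K+1$.

\paragraph{Step 1.}
We claim that there is $\delta>0$ for which
\begin{equation}\label{eq:sphere}
 \Mab(u)+A_\delta(u)\ge1\qquad\text{whenever }u\in\WW\text{ and }d_1(0,u)=R.
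\end{equation}
Otherwise there are $\delta_j\downarrow0$ and $u_j\in\WW$ with
$d_1(0,u_j)=R$ and $\Mab(u_j)+A_{\delta_j}(u_j)<1$. A subsequence
converges in $d_1$ to some $u\in\EE^1$ with $d_1(0,u)=R$ and
$\Mab(u)\le\liminf_j\Mab(u_j)$. Lemma~\ref{lem:lsc} gives $u\in\EE^2$ and
$\sqrt r\,d_2(0,u)\le1-\Mab(u)$. Combining this with
\eqref{eq:slope-bound} and $d_1\le d_2$, we get
$(\sqrt r-\sigma)R\le K+1$. This contradicts the choice of $R$.

\paragraph{Step 2.}
Fix such a $\delta$, and choose $\lambda>0$ with $\lambda\Ca_\delta(0)<1$.
Consider
\[
 \Mab+A_\delta+\lambda\Ca_\delta\quad\text{on}\quad
 \{u\in\WW:d_1(0,u)\le R\}.
\]
By \eqref{eq:entropy}, $\Mab$ is bounded below on this set. So $\Mab$ and
$\Ca_\delta$ are bounded along a minimizing sequence, and
Proposition~\ref{prop:compactness} provides a minimizer $u$. The minimum
is at most $\lambda\Ca_\delta(0)<1$, so \eqref{eq:sphere} implies that
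$d_1(0,u)<R$. Thus $u$ is a local minimizer in $\WW$.
Proposition~\ref{prop:key}, with $\Theta(s)=\lambda s$, gives
\[
 \Ca(u)\le\Ca_\delta(u)\le r.
\]
Since $\Ca$ is continuous on $\WW$ and $\HH$ is dense in $\WW$, we
conclude that $\inf_{\HH}\Ca\le r$.
\end{proof}

\end{document}
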